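\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem*{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\cM{\overline{\mathcal M}_g}
\def\So{\mathcal S^-_g}
\def\cSo{\overline{\mathcal S}{}^-_g}
\def\Z{\mathcal Z_g}
\def\X{\mathcal X}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\OO{\mathcal O}
\def\Pic{\mathrm{Pic}}
\def\disc{\mathrm{disc}}
\def\eps{\varepsilon}

\begin{document}

\title{\LARGE\bf Discriminant of the odd spinor\\ and moduli of spin curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of G.~Farkas and A.~Verra for the class of the divisor of odd spin curves whose spinor has a multiple zero. After one twist at the boundary, this divisor is exactly the discriminant of the zeros of the universal spinor, and the Riemann--Roch formula yields all the coefficients at once. The proof needs neither test curves nor asymptotics of tau and theta functions.
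\end{abstract}

\section{Odd spin curves and their moduli.}

We work over $\mathbb C$ and fix $g\geq 3$. A smooth spin curve is a curve $C$ with a square root $\eta$ of $\omega_C$. It is odd or even according to the parity of $h^0(C,\eta)$, and sections of $\eta$ are called {\it spinors}. We write $\So$ for the moduli stack of smooth odd spin curves of genus $g$, $\cSo$ for its Cornalba compactification, and $\chi:\cSo\to\cM$ for the forgetful map.

{\bf The compactification.} We recall what we need from~\cite{COR}; see also~\cite[\S1]{FV}. The stack $\cSo$ is smooth and carries a universal curve $f:\X\to\cSo$ with a spin bundle $\eta$ of relative degree $g-1$. Removing a subset of codimension two does not change its Picard group, so we discard the spin curves whose stable model has more than one node. The remaining singular fibers $X$ lie over the following boundary divisors. In this list $C,C_\pm$ are smooth, and $E\simeq\mathbb P^1$ is an {\it exceptional} component, on which $\eta$ has degree one.
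\begin{itemize}
\item[$A_0$:] $X=C/_{p\sim q}$, where $C$ has genus $g-1$, and $\eta^2\simeq\omega_X$.
\item[$B_0$:] $X=C\cup_{p,q}E$, where $C$ has genus $g-1$, and $\eta|_C$ is an odd spin bundle.
\item[$\Gamma_h$:] $X=C_-\cup_pE\cup_qC_+$, where $\eta_-=\eta|_{C_-}$ is an odd spin bundle, $\eta_+=\eta|_{C_+}$ is an even one, and $C_+$ has genus $h$, $1\leq h\leq g-1$.
\end{itemize}
Let $xy=t$ be the versal deformation of the node of the stable model. Along $A_0$ the function $t$ is a coordinate on $\cSo$. Along $B_0$ and $\Gamma_h$ we have $t=r^2$ for a coordinate $r$, and $\X$ is the blow-up of $xy=r^2$ along $x=y=r=0$. Thus $\X$ is smooth. If $\E\subset\X$ is the divisor swept out by the exceptional components, then
\begin{equation}\label{square}
\eta^2\simeq\omega_f(-\E).
\end{equation}

{\bf Divisor classes.} Let $\lambda\in\Pic(\cSo)\otimes\mathbb Q$ be the Hodge class, and put $\alpha_0=[A_0]$, $\beta_0=[B_0]$ and $\gamma_h=2[\Gamma_h]$. Thus $\gamma_h$ has local equation $t=0$, and the total boundary class $\delta=\sum\delta_j$ of $\cM$ pulls back to
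\begin{equation}\label{delta}
\chi^*\delta=\alpha_0+2\beta_0+\sum_{h=1}^{g-1}\gamma_h.
\end{equation}
The customary names are $A_j=\Gamma_{g-j}$ and $B_j=\Gamma_j$ for $1\leq j\leq[g/2]$, with classes normalized by $\chi^*\delta_j=\alpha_j+\beta_j$. So $\alpha_j=\gamma_{g-j}$ and $\beta_j=\gamma_j$ for $j<g/2$. For $j=g/2$ the two divisors coincide, and only the sum $\alpha_j+\beta_j=\gamma_j$ will occur.

Our subject is the reduced divisor
$$
\Z=\text{closure of }\{(C,\eta)\in\So\ :\ \eta\simeq\OO_C(2x_1+x_2+\dots+x_{g-2})\}.
$$
Its class\footnote{This class is the same on the stack and on the coarse space. Indeed, smooth curves with automorphisms have codimension at least two, except for hyperelliptic curves of genus $3$, where an odd spinor vanishes at two distinct Weierstrass points.} is given by formula~\eqref{main} below. G.~Farkas and A.~Verra~\cite[Theorem~0.5]{FV} found it by expanding the class in generators of the Picard group and using test curves and limit linear series. M.~Basok~\cite{B1} gave an analytic proof, based on the asymptotics of the Bergman tau function and of theta functions near $\Z$ and near each boundary divisor. (The theta-null divisor, which is treated in~\cite{B1} by a separate argument, is not considered here.)

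We identify $\Z$ with a discriminant, with no correction along the boundary, and compute its class directly. Beyond the description of $\cSo$ above, we use two facts about moduli: the dimension of the strata of holomorphic differentials, and the Riemann--Roch formulas~\eqref{RR} and~\eqref{Mumford}. Generators of the Picard group are not needed.

Several ingredients come from earlier work. Over smooth curves, Basok~\cite[\S3.1]{B2} computed the class of the zero locus of the universal spinor from duality and Riemann--Roch, as we do in~\eqref{N}; relations of this kind go back to Cornalba (see~\cite{COR,J}). He also proved that this locus is smooth in codimension one, using Scorza curves and the classification of components of strata, and he used adjunction to study related ramification divisors. Farkas and Verra~\cite[Theorem~3.6]{FV2} computed the class of the closure of the zero locus with test curves, and noted that it is branched along $\Z$. Twisting by a component of a fiber is the basic device of limit linear series~\cite{EH}. Finally, Proposition~\ref{discr} rests on a spinor version of the familiar surgery of breaking up a zero~\cite{KZ}. The simplification comes from applying this surgery to smooth and nodal curves alike: one local argument gives the order of the discriminant along $\Z$ and along every boundary divisor.

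In Section~\ref{spinor} we extend the zeros of the spinor across the boundary. In Section~\ref{formula} we find the divisor of their discriminant and then its class.

\section{The odd spinor on degenerate curves.}\label{spinor}

We use the following consequence of period coordinates (see~\cite{V,KZ}):
\begin{itemize}
\item[$(*)$] {\it Pairs $(C,\omega)$, where $C$ is a smooth curve of genus $h\geq2$ and $\omega\neq0$ is a holomorphic differential with at most $n$ distinct zeros, form a space of dimension at most $2h+n-1$.}
\end{itemize}

\begin{lemma}\label{generic}
Among smooth spin curves of genus $h\geq1$, a general even one has $h^0(\eta)=0$, and the odd ones have $h^0(\eta)=1$ outside a subset of codimension at least two.
\end{lemma}

\begin{proof}
This is clear for $h=1$. Let $h\geq2$, and let $Y$ be the locus where $h^0(\eta)=k\geq1$. The triples $(C,\eta,s)$ with $(C,\eta)\in Y$ and $s$ a non-zero spinor form a space of dimension $\dim Y+k$. The map $(C,\eta,s)\mapsto(C,s^2)$ has finite fibers, and $s^2$ has at most $h-1$ distinct zeros. By $(*)$ we get $\dim Y+k\leq3h-2$, so $Y$ has codimension at least $k-1$.
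\end{proof}

At a general point of $\Gamma_h$ every spinor therefore vanishes on $C_+$. To remove this vanishing, let $\V\subset\X$ be the divisor swept out by the components $C_+$ over all the $\Gamma_h$, and put
$$
M=\eta(-\V),\qquad W=\E+2\V.
$$
By~\eqref{square} we have
\begin{equation}\label{Msquare}
M^2\simeq\omega_f(-W).
\end{equation}
On a fiber over $\Gamma_h$ the restrictions of $M$ to $C_-$, $E$, $C_+$ are
\begin{equation}\label{restr}
\eta_-,\qquad\OO_E,\qquad\eta_+(q).
\end{equation}
On all other fibers $M=\eta$.

\begin{prop}\label{section}
There is an open set $\U\subset\cSo$, with complement of codimension at least two, such that for every fiber $X$ over $\U$ the space $H^0(X,M)$ is spanned by one non-zero section $s$, and $s$ vanishes at no node of $X$.
\end{prop}

\begin{proof}
Lemma~\ref{generic} takes care of the smooth curves, so it suffices to check a general point of each boundary divisor.

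{\it The case of $\Gamma_h$.} By Lemma~\ref{generic}, $\eta_-$ has one section up to scale, and it does not vanish at the general point $p$. Also $h^0(\eta_+)=h^1(\eta_+)=0$, so $\eta_+(q)$ has one section up to scale, and it does not vanish at $q$. By~\eqref{restr}, the constant $1$ on $E$ extends uniquely to a section of $M$, which spans $H^0(X,M)$.

{\it The case of $B_0$.} A section of $\OO_E(1)$ is freely determined by its values at $p$ and $q$. Hence $H^0(X,\eta)=H^0(C,\eta|_C)$. This space is one-dimensional by Lemma~\ref{generic}, and its generator does not vanish at the general points $p,q$.

{\it The case of $A_0$.} Suppose that a non-zero spinor $s$ vanishes at the node. Then $s^2$, as a section of $\omega_C(p+q)$, vanishes at least twice at $p$ and at $q$. So it is a holomorphic differential on $C$ whose zeros are $p$, $q$ and at most $g-3$ other points. It determines $(X,\eta)$ up to finitely many choices. By $(*)$, such differentials, taken up to scale, depend on at most $2(g-1)+(g-1)-2=3g-5$ parameters, whereas $\dim A_0=3g-4$. Thus at a general point of $A_0$ evaluation at the node is injective on $H^0(X,\eta)$. Since $h^0(X,\eta)$ is odd, it equals one.
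\end{proof}

\section{The Farkas--Verra formula for $\Z$.}\label{formula}

From now on we work over $\U$.

\subsection{The discriminant.}

By Proposition~\ref{section} and Grauert's theorem, $N=f_*M$ is a line bundle with fibers $H^0(X,M)$. Let $D\subset\X$ be the zero divisor of the evaluation map $f^*N\to M$. Every component of a singular fiber contains a node, so $D$ contains no component of a fiber. Hence $D\to\U$ is finite and flat of degree $g-1$, and $f_*\OO_D$ is a locally free algebra. The determinant of its trace form is a section
$$
\disc\in H^0\bigl(\U,(\det f_*\OO_D)^{-2}\bigr),
$$
whose formation commutes with base change. If $D$ is locally a disjoint union of divisors $P_k(w_k)=0$, with $P_k$ monic polynomials in fiber coordinates $w_k$, then $\disc$ is a unit times the product of the ordinary discriminants $\disc(P_k)$. In particular, it vanishes exactly where $s$ has a multiple zero.

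\begin{prop}\label{discr}
The divisor of $\disc$ is $\Z\cap\U$.
\end{prop}

\begin{proof}
On $\So\cap\U$ the two agree as sets. We must show that the zero scheme of $\disc$ is a reduced divisor containing no boundary divisor. Let $b\in\U$ be a zero of $\disc$, with fiber $X$, smooth or not, and section $s$. We construct a deformation in which the multiple zeros of $s$ split freely.

Take a zero of order $m\geq2$. It is not a node, and it does not lie on an exceptional component, where $M$ has degree at most one. Near this zero $s$ is therefore a holomorphic spinor, and $s^2=z^{2m}dz$ in a suitable coordinate disc $|z|<3\eps$. For a monic polynomial $P$ of degree $m$ close to $w^m$, put
$$
\phi_P(w)=w\left(\frac{2m+1}{w^{2m+1}}\int_0^wP(u)^2\,du\right)^{1/(2m+1)},
$$
taking the root close to $1$. This function is holomorphic in $P$ and in $w$ near the annulus $\eps\leq|w|\leq2\eps$, and it is the identity for $P=w^m$. So it embeds the annulus in the coordinate disc, and by construction
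$$
\phi_P^*(z^{2m}dz)=P(w)^2dw.
$$
Remove from $X$ the closed disc bounded by $\phi_P(\{|w|=\eps\})$, and attach the disc $|w|<2\eps$ by $z=\phi_P(w)$. Extend $\eta$ over the new disc as the trivial bundle with generator $\sqrt{dw}$, glued by the rule $s=P(w)\sqrt{dw}$. The last display shows that the result is again a spin curve. The section $s$ extends over the new disc as $P(w)\sqrt{dw}$.

Do this in disjoint discs at all the multiple zeros, of orders $m_1,\dots,m_l$. We get a holomorphic family of spin curves over a small ball $T$ in the space of tuples $(P_1,\dots,P_l)$ of monic polynomials of these degrees. It is induced by a map $\mu$ from $T$ to a chart of $\U$ at $b$. On each fiber the extended $s$ is a section of $M$ (over $\Gamma_h$, use~\eqref{restr}), so it spans $H^0(M)$. Hence the pullback of $D$ has equation $P_k=0$ in the $k$th disc, and
\begin{equation}\label{pull}
\mu^*\disc=\text{unit}\cdot\prod_{k=1}^l\disc(P_k).
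\end{equation}
The factors $\disc(P_k)$ are irreducible polynomials in disjoint sets of variables. Thus~\eqref{pull} defines a reduced hypersurface in $T$: its germ is non-zero and is not divisible by the square of a non-unit. The same then holds for the germ of $\disc$ at $b$.

Finally, the surgery does not touch the nodes. If $b$ lies on a boundary divisor, then so does all of $\mu(T)$, and by~\eqref{pull} $\disc$ does not vanish identically on that divisor.
\end{proof}

\subsection{The class.}

We denote line bundles and their first Chern classes by the same letters. Put $K=\omega_f$ and $\langle L,L'\rangle=f_*(L\cdot L')$. The Grothendieck--Riemann--Roch theorem for a family of nodal curves gives, for every line bundle $L$ on $\X$,
\begin{equation}\label{RR}
c_1(Rf_*L)=\lambda+\tfrac12\langle L,L-K\rangle,
\end{equation}
as well as Mumford's relation
\begin{equation}\label{Mumford}
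\langle K,K\rangle=12\lambda-\chi^*\delta;
\end{equation}
see~\cite[\S5]{M} or~\cite[Ch.~XIII]{ACG}. The exceptional components do not affect~\eqref{Mumford}, because $K$ is pulled back from the stable model.

\begin{thma}
For every $g\geq3$ the following relation holds in $\Pic(\cSo)\otimes\mathbb Q$:
\begin{equation}\label{main}
[\Z]=(g+8)\lambda-\frac{g+2}{4}\alpha_0-2\beta_0-\sum_{j=1}^{[g/2]}2(g-j)\alpha_j-\sum_{j=1}^{[g/2]}2j\beta_j.
\end{equation}
\end{thma}

\begin{proof}
Apply~\eqref{RR} to the first two terms of $0\to\OO(-D)\to\OO\to\OO_D\to0$. With Proposition~\ref{discr} this gives
\begin{equation}\label{ZD}
[\Z]=-2c_1(f_*\OO_D)=\langle D,D+K\rangle.
\end{equation}
Here $D=M-f^*N$ and $2M=K-W$. So we need the class $N$ and the products involving $W$.

The products are read off from degrees on the components of the fibers. The degree of $K$ is $0$ on $E$ and $2h-1$ on $C_+$. By~\eqref{restr}, over $\Gamma_h$ the class $W=K-2M$ has degree $0$ on $E$ and $-1$ on $C_+$. Over $B_0$ it has degree $-2$ on $E$. Since $W=\E+2\V$ and $\gamma_h=2[\Gamma_h]$, we obtain
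\begin{equation}\label{W}
\langle W,W\rangle=-2\beta_0-\sum_h\gamma_h,\qquad\langle K,W\rangle=\sum_h(2h-1)\gamma_h.
\end{equation}
By~\eqref{delta}, Mumford's relation now reads
\begin{equation}\label{KW}
\langle K,K\rangle-\langle W,W\rangle=12\lambda-\alpha_0.
\end{equation}

To find $N$, note that $\omega_f\otimes M^{-1}\simeq M(W)$ by~\eqref{Msquare}, and that $h^1(M)=h^0(M)=1$ on every fiber. By Serre duality, $R^1f_*M$ is dual to the line bundle $f_*(M(W))$, whose fibers are $H^0(X,M(W))$. The natural map $N\to f_*(M(W))$ vanishes nowhere, because $s$ has finitely many zeros and $W$ contains no whole fiber. Hence $R^1f_*M\simeq N^{-1}$, and~\eqref{RR} and~\eqref{KW} give
\begin{equation}\label{N}
2N=c_1(Rf_*M)=\lambda-\tfrac18\langle K-W,K+W\rangle=-\tfrac12\lambda+\tfrac18\alpha_0.
\end{equation}

Finally, $2M+K$ has relative degree $4g-4$. Substituting~\eqref{W}--\eqref{N} in~\eqref{ZD}, we get
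\begin{align*}
[\Z]&=\tfrac14\langle K-W,3K-W\rangle-(4g-4)N\\
&=\tfrac34(12\lambda-\alpha_0)+\langle W,W\rangle-\langle K,W\rangle+(g-1)\bigl(\lambda-\tfrac14\alpha_0\bigr)\\
&=(g+8)\lambda-\frac{g+2}{4}\alpha_0-2\beta_0-\sum_{h=1}^{g-1}2h\,\gamma_h.
\end{align*}
Written in terms of $\alpha_j$ and $\beta_j$, this is~\eqref{main} on $\U$. It holds on $\cSo$ because the complement of $\U$ has codimension at least two.
\end{proof}

\end{document}
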